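\documentclass{amsart}

\usepackage{amsmath,amssymb,enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\dx}{\,dx}
\newcommand{\dt}{\,dt}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\sech}{\operatorname{sech}}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof for KdV with exotic asymptotics]{A short proof of global well-posedness for $H^{-1}(\mathbb{R})$ perturbations of KdV with exotic spatial asymptotics}
\author{Claude}
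\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $V(t,x)$ solve the Korteweg--de Vries equation and be bounded in $W^{4,\infty}(\R)$ on bounded time intervals. We give a short, self-contained proof that the equation is globally well-posed for initial data in $V(0)+H^{-1}(\R)$. This contains a theorem of Laurens and removes his hypotheses on the approximating flows of $V$. For $V\equiv0$ it is the theorem of Killip and Vi\c{s}an.

We use no commuting flows. One weighted energy identity for the Miura transform makes orbits precompact, and Liouville's theorem in the spectral parameter shows that nearby data have nearby solutions.
\end{abstract}

\maketitle

\section{Introduction}

We study real-valued solutions of the Korteweg--de Vries (KdV) equation
\begin{equation}\label{kdv}
\partial_t u=-u'''+6uu',
\end{equation}
in which primes stand for derivatives in $x$. For decaying or periodic data, the range of Sobolev spaces in which \eqref{kdv} is well-posed is known. The energy method of Bona and Smith~\cite{BS} was followed by many dispersive refinements. Complete integrability then gave global well-posedness in $H^{-1}$, by Kappeler and Topalov~\cite{KT} on the circle and by Killip and Vi\c{s}an~\cite{KV} on the line. Molinet~\cite{Mol} showed that on the line the solution map has no continuous extension below $H^{-1}$.

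These results do not cover a bore, or a localized defect in a periodic wave train. Such waves are naturally written as $u=V+q$, where the background $V$ is a non-decaying solution of \eqref{kdv} and the perturbation $q$ obeys
\begin{equation}\label{tkdv}
\partial_t q=-q'''+6qq'+6(Vq)'.
\end{equation}

Laurens~\cite[Th.~1.2]{L} proved that \eqref{tkdv} is globally well-posed in $H^{-1}(\R)$. His proof adapts the method of~\cite{KV}, which approximates KdV by commuting Hamiltonian flows $H_\kappa$. Accordingly, his hypotheses involve the $H_\kappa$ evolutions $V_\kappa$ of $V(0)$. He calls a solution $V$ of KdV \emph{admissible} if, on each bounded time interval,
\begin{enumerate}[label=(\roman*)]
\item $V$ is bounded in $W^{2,\infty}$;
\item $V_\kappa$ is bounded in $W^{4,\infty}$ uniformly for large $\kappa$;
\item $V_\kappa\to V$ in $W^{2,\infty}$ as $\kappa\to\infty$, uniformly in time and over a certain family of initial data containing $V(0)$.
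\end{enumerate}
Our purpose is to give a much shorter proof of his theorem. It needs only the following assumption.

\begin{dfn}\label{d:reg}
A background $V:\R\times\R\to\R$ is \emph{regular} if it solves \eqref{kdv} in the sense of distributions and $\sup_{|t|\le T}\norm{V(t)}_{W^{4,\infty}}<\infty$ for every $T>0$.
\end{dfn}

Every admissible background is regular, because the bound in (ii) passes to the uniform limit in (iii).

\begin{thm}[Global well-posedness]\label{t:main}
Let $V$ be regular; in particular, $V$ may be any admissible background. Then KdV is globally well-posed for $u(0)\in V(0)+H^{-1}(\R)$. Precisely, there is a unique jointly continuous map
\[
\Phi:\R\times H^{-1}(\R)\to H^{-1}(\R)
\]
such that, whenever $q_0\in H^3(\R)$, the function $q(t)=\Phi(t,q_0)$ is the classical solution of \eqref{tkdv} with $q(0)=q_0$.
\end{thm}

Throughout, a \emph{classical solution} is one of those provided by the next theorem, which contains \cite[Th.~1.3]{L}.

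\begin{thm}\label{t:classical}
Let $V$ be regular and $q_0\in H^3(\R)$. Then \eqref{tkdv} has a global solution $q\in C_tH^2\cap C^1_tH^{-1}$ with $q(0)=q_0$. On each interval $[-T,T]$ it is unique in this class and bounded in $H^3$.
\end{thm}

For admissible $V$, the map built in~\cite{L} is continuous and is classical on $H^3$, so it coincides with $\Phi$. Regularity is easier to check than admissibility. For example, the periodic case \cite[Cor.~1.4]{L} becomes immediate.

\begin{cor}[Periodic background]\label{c:periodic}
If $V(0)\in H^5(\R/\Z)$, then KdV is globally well-posed for $u(0)\in V(0)+H^{-1}(\R)$.
\end{cor}

At higher regularity, perturbations of bounded backgrounds were treated by Iorio, Linares and Scialom~\cite{ILS} and by Palacios~\cite{Pal}, among others. Smooth step-like backgrounds were shown to be admissible in~\cite{L2}. Ifrim and Laurens~\cite{IL} obtained a priori bounds and local smoothing in $H^{-1}$ for a family of variable-coefficient equations with localized coefficients. For $V\equiv0$, Klaus, Koch and Liu~\cite{KKL} treated the whole KdV hierarchy by combining commuting flows with the Miura map, and Ouyang~\cite{O} used their uniqueness theorem to prove uniqueness of Green solutions in $C_tH^{-1}$. Chapouto, Killip and Vi\c{s}an~\cite{CKV} proved uniqueness of bounded solutions by means of the diagonal Green's function. We use none of these results, nor any result of~\cite{KV} or~\cite{L}.

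Our argument has two steps. Both concern classical solutions whose initial data lie in a compact subset of $H^{-1}$.

The first step shows that the orbits are precompact in $H^{-1}$. We write $q=v'+v^2+2\kappa v$ and find that $v$ solves Gardner's equation, up to a transport term and an error of size $O(\norm{v}_{L^2})$. A single energy identity, used with three weights, then gives equicontinuity, local smoothing and tightness. The tools here are known. The substitution is due to Miura and Gardner~\cite{MGK} and the weighted identity to Kato~\cite{Kato}; they were combined at $H^{-1}$ regularity by Buckmaster and Koch~\cite{BK} and in~\cite{KKL}. The idea of measuring $q$ by the quantity that would be conserved if $V$ vanished is taken from~\cite{L}.

The second step replaces the commuting flows. Local smoothing implies that the Weyl solutions $\psi_\pm$ of the Lax pair stay comparable to $e^{\pm(\kappa x-4\kappa^3t)}$, uniformly for large complex $\kappa$ away from the imaginary axis. For two solutions of KdV, the exponentials cancel in
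\[
\psi_+\tilde\psi_--\psi_-\tilde\psi_+ .
\]
If the initial data agree, this expression divided by a Wronskian of size $|\kappa|$ is an entire function of $\kappa^2$. By the theorems of Phragm\'en--Lindel\"of and Liouville, it vanishes. A normal families argument extends this from equal data to nearby data.

This step is a time-dependent version of Bennewitz's proof~\cite{Ben} of the Borg--Marchenko theorem, and it resembles the usual uniqueness argument for Riemann--Hilbert problems. Time-dependent Weyl solutions are also a familiar tool for smooth non-decaying solutions; see for instance~\cite{EGT,Kot,LY}. We are not aware of an earlier proof of low-regularity well-posedness along these lines.

Section~\ref{s:riccati} solves the Riccati equation that defines the Miura transform. The two steps are carried out in Sections~\ref{s:apriori} and~\ref{s:conv}, and Theorem~\ref{t:main} is deduced in Section~\ref{s:wp}. Section~\ref{s:classical}, which is independent of the others, proves Theorem~\ref{t:classical} by the standard energy method. Examples are given in Section~\ref{s:examples}.

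\section{The Riccati equation}\label{s:riccati}

We write $C_b^n$ for the functions with $n$ bounded continuous derivatives, and set
\[
\norm{f}_{H^{-1}_\kappa}^2=\int\frac{|\hat f(\xi)|^2}{\xi^2+4\kappa^2}\,d\xi\qquad(\kappa\ge1).
\]
To accommodate the background we use the complex Banach space $X=L^2+L^\infty$, with norm $\norm{f}_X=\inf\{\norm{f_1}_{L^2}+\norm{f_2}_{L^\infty}:f=f_1+f_2\}$. Note that
\begin{equation}\label{Xloc}
\norm{f}_{L^2(y,y+1)}\le\norm{f}_X,\qquad \int_y^{y+\ell}|f|\dx\le(\ell^{1/2}+\ell)\norm{f}_X .
\end{equation}
The letter $Y$ denotes either $L^2$ or $X$.

Let $\kappa\in\C$ with $a:=|\Re\kappa|\ge1$. The operator $R_\kappa=(\partial_x+2\kappa)^{-1}$ is convolution with a kernel of modulus $e^{-2a|x|}$ supported on a half-line. It maps $L^1+L^\infty$ boundedly into $C_b$. By Young's inequality its norm is at most $(4a)^{-1/2}$ from $L^1$ to $L^2$, and at most $(2a)^{-1}$ on $L^2$ and on $L^\infty$. Hence
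\begin{equation}\label{bilinear}
\norm{R_\kappa(fh)}_Y\le\tfrac12a^{-1/2}\norm{f}_Y\norm{h}_Y .
\end{equation}
For real $\kappa\geq 1$ we have $\norm{R_\kappa f}_{L^2}=\norm{f}_{H^{-1}_\kappa}$.

\begin{lem}\label{l:riccati}
Let $A\ge1$, $a=|\Re\kappa|\ge16A^2$, and $u\in L^\infty+H^{-1}$ with $\norm{R_\kappa u}_Y\le A$. Then
\begin{equation}\label{riccati}
w'+w^2+2\kappa w=u
\end{equation}
has a unique solution with $\norm{w}_Y\le2A$. It is real if $u$ and $\kappa$ are, and it has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The map $R_\kappa u\mapsto w$ is smooth and $2$-Lipschitz in $Y$, and
\[
\tfrac12\norm{R_\kappa u}_Y\le\norm{w}_Y\le2\norm{R_\kappa u}_Y .
\]
\item If $f\in X$ solves $f'+(2\kappa+\lambda w)f=h$ with $h\in L^1+L^\infty$ and $\lambda\in\{1,2\}$, then
\[
|f(x)|\le 3\int e^{-a|x-y|}|h(y)|\,dy .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Equation \eqref{riccati} is equivalent to $w=R_\kappa u-R_\kappa(w^2)$. By \eqref{bilinear}, on the ball $\norm{w}_Y\le2A$ the map $w\mapsto R_\kappa(w^2)$ has Lipschitz constant at most $\frac12$ and obeys $\norm{R_\kappa(w^2)}_Y\le\frac14\norm{w}_Y$. The contraction mapping principle and the inverse function theorem give everything except (b).

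For (b), suppose $\Re\kappa>0$; the other case is symmetric. For $x_0<x$,
\[
f(x)=E(x,x_0)f(x_0)+\int_{x_0}^xE(x,y)h(y)\,dy,\qquad E(x,y)=e^{-\int_y^x(2\kappa+\lambda w)} .
\]
With $\ell=x-y$, \eqref{Xloc} gives $\lambda\int_y^x|w|\le4A(\ell^{1/2}+\ell)\le1+a\ell$, so $|E(x,y)|\le e^{1-a\ell}$. Now let $x_0\to-\infty$ along a sequence on which $f$ is bounded.
\end{proof}

Next we let $u$ depend on time. If $V$ is regular, then \eqref{kdv} shows that it is locally Lipschitz in time with values in $W^{1,\infty}$. By interpolation $V\in C_tW^{3,\infty}$, and so $V\in C_t^1L^\infty$. Similarly, a classical solution $q$ lies in $C_tH^s$ for every $s<3$. Thus the next lemma applies to $u=q$ with $Y=L^2$, and to $u=V+q$ with $Y=X$.

\begin{lem}[Miura identity]\label{l:miura}
Suppose that the hypotheses of Lemma~\ref{l:riccati} hold on a time interval, on which $u\in C_tC_b^2$ and $R_\kappa u\in C^1_tY$. Then $w\in C_tC_b^3\cap C^1_tY$ and
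\begin{equation}\label{miura}
(\partial_x+2\kappa+2w)\bigl[\partial_tw-j(w)'\bigr]=\partial_tu+u'''-6uu',
\end{equation}
where $j(w)=-w''+2w^3+6\kappa w^2$.
\end{lem}

\begin{proof}
Lemma~\ref{l:riccati}(a) gives $w\in C^1_tY$. Then $w=R_\kappa(u-w^2)\in C_tC_b$, and \eqref{riccati} gives $w\in C_tC_b^3$. Put $\mathcal L=\partial_x+2\kappa+2w$ and $p=w^2+2\kappa w$, so that $u=w'+p$ and $j(w)'=-w'''+6pw'$. Then \eqref{miura} follows from
\[
\mathcal L\,\partial_tw=\partial_tu,\qquad \mathcal Lw'''=u'''-6w'w'',\qquad \mathcal L(pw')=uu'-w'w''. \qedhere
\]
\end{proof}

\section{A priori estimates}\label{s:apriori}

In this section and the next we fix a regular background $V$, a time $T>0$, and a compact set $Q\subset H^{-1}$. Let $\cQ$ be the set of classical solutions with $q(0)\in Q\cap H^3$. All times lie in $[-T,T]$. Since $Q$ is compact,
\[
\eps(\kappa):=\sup_{f\in Q}\norm{f}_{H^{-1}_\kappa}\searrow0\qquad\text{as }\kappa\to\infty .
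\]
Until the end of the proof of Proposition~\ref{p:apriori}, implicit constants depend only on $V$ and $T$.

\begin{lem}[Energy identity]\label{l:energy}
Let $q\in\cQ$, $A\ge1$ and $\kappa\ge16A^2$. On an interval where $\norm{q(t)}_{H^{-1}_\kappa}\le A$, let $v\in L^2$ be the solution of $v'+v^2+2\kappa v=q$ given by Lemma~\ref{l:riccati}. Then for every real $\rho\in C_b^3(\R)$,
\begin{equation}\label{energy}
\ddt\int\rho v^2\dx+\int\rho'J\dx=\int\bigl[\rho'''-6(\rho V)'\bigr]v^2+2\rho vF\dx ,
\end{equation}
where $J=3(v')^2+3v^4+8\kappa v^3$ and $F$ obeys
\begin{equation}\label{F}
|F|\lesssim e^{-\kappa|\cdot|}*(v^2+\kappa|v|),\qquad \norm{F}_{L^2}\lesssim\norm{v}_{L^2}.
\end{equation}
\end{lem}

\begin{proof}
Lemma~\ref{l:miura} and the equation $v'=q-v^2-2\kappa v$ give $v\in C_tH^3\cap C^1_tL^2$. Define $F\in C_tL^2$ by
\[
\partial_tv=-v'''+6v^2v'+12\kappa vv'+6Vv'+F .
\]
Multiplying by $2\rho v$ and integrating by parts yields \eqref{energy}. Since
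\[
(\partial_x+2\kappa+2v)(Vv')=V'v'+Vq',
\]
equations \eqref{miura} and \eqref{tkdv} give
\[
(\partial_x+2\kappa+2v)F=6(Vq)'-6V'v'-6Vq'=6V'(v^2+2\kappa v).
\]
The pointwise bound in \eqref{F} now follows from Lemma~\ref{l:riccati}(b). By Young's inequality it implies $\norm{F}_{L^2}\lesssim\kappa^{-1/2}\norm{v}_{L^2}^2+\norm{v}_{L^2}$, and $\norm{v}_{L^2}\le2A\le\kappa^{1/2}$.
\end{proof}

\begin{prop}[Equicontinuity and local smoothing]\label{p:apriori}
There is $k\ge16$ such that for all $q\in\cQ$, $\kappa\ge k$ and $y\in\R$,
\begin{gather}
\sup_{|t|\le T}\norm{q(t)}_{H^{-1}_\kappa}\lesssim\eps(\kappa),\label{equi}\\
\int_{-T}^T\!\int\kappa^{-2}\sech^2\Bigl(\frac{x-y}{\kappa^2}\Bigr)\,q(t,x)^2\dx\dt\lesssim\eps(\kappa)^2 .\label{smoothing}
\end{gather}
\end{prop}

\begin{proof}
Take $\rho\equiv1$ in \eqref{energy}. By \eqref{F} and Gr\"onwall's inequality, there is a constant $C_0=C_0(V,T)\ge1$ such that $\norm{v(t)}_{L^2}\le C_0\norm{v(0)}_{L^2}$ on any interval containing $0$ on which Lemma~\ref{l:energy} applies. On such an interval Lemma~\ref{l:riccati}(a) gives
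\[
\norm{q(t)}_{H^{-1}_\kappa}\le4C_0\,\eps(\kappa).
\]
Choose $A=1+8C_0\eps(1)$ and $k=16A^2$. For $\kappa\ge k$ the right side is at most $A/2$. By continuity, Lemma~\ref{l:energy} therefore applies on all of $[-T,T]$. This proves \eqref{equi}, together with $\norm{v(t)}_{L^2}\lesssim\eps(\kappa)$.

Next take $\rho=\tanh((x-y)/\kappa^2)$ and integrate \eqref{energy} in time to get
\[
\int_{-T}^T\!\int\rho'J\dx\dt\lesssim\eps(\kappa)^2 .
\]
From $8\kappa|v|^3\le v^4+16\kappa^2v^2$ we obtain
\[
q^2\le3(v')^2+3v^4+12\kappa^2v^2\le\tfrac32J+36\kappa^2v^2 .
\]
As $0\le\rho'\le\kappa^{-2}$, \eqref{smoothing} follows.
\end{proof}

From now on implicit constants may also depend on $Q$, and hence on $k$. They never depend on the choice of $q\in\cQ$.

\begin{prop}[Precompactness]\label{p:compact}
The set $\{q(t):q\in\cQ,\ |t|\le T\}$ is precompact in $H^{-1}$.
\end{prop}

\begin{proof}
The set is bounded, by \eqref{equi} with $\kappa=k$. Let $v$ be the function of Lemma~\ref{l:energy} for $\kappa=k$, so that $\norm{v(t)}_{L^2}\lesssim1$. For $L\ge k^2$ put $\phi=\tanh(x/L)$ and $\omega=\phi'$. Then $0<\omega\le L^{-1}$ and $|\omega'|\le\omega$. We shall use \eqref{energy} with $\rho=\phi^2$, and the constants below are independent of $L$.

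To estimate the flux, note that
\[
\int\omega(q-2kv)^2\dx=\int\omega\bigl[(v')^2+v^4\bigr]-\tfrac23\omega'v^3\dx\ge\int\omega\bigl[(v')^2+\tfrac12v^4-v^2\bigr]\dx .
\]
Hence $\int\omega|J|\dx\lesssim\int\omega q^2\dx+L^{-1}$. To estimate the error, insert $|\phi(x)|\le|\phi(y)|+|x-y|/L$ into the convolution in \eqref{F}. Young's inequality gives
\[
\norm{\phi F}_{L^2}\lesssim\norm{\phi v^2}_{L^1}+\norm{\phi v}_{L^2}+L^{-1}\lesssim\norm{\phi v}_{L^2}+L^{-1}.
\]
Since $|\rho'|\le2\omega$ and $|\rho'''|\lesssim L^{-1}$, we conclude that
\[
\Bigl|\ddt\norm{\phi v}_{L^2}^2\Bigr|\lesssim\norm{\phi v}_{L^2}^2+\int\omega q^2\dx+L^{-1}.
\]
By Gr\"onwall's inequality and \eqref{smoothing} with $\kappa=\sqrt L$,
\[
\sup_{|t|\le T}\norm{\phi v(t)}_{L^2}^2\lesssim\norm{\phi v(0)}_{L^2}^2+\eps(\sqrt L)^2+L^{-1}.
\]
The functions $v(0)$ form a precompact subset of $L^2$, by Lemma~\ref{l:riccati}(a). So the right side tends to $0$ as $L\to\infty$, uniformly over $\cQ$. The same is true of $\sup_{|t|\le T}\norm{\phi^2q(t)}_{H^{-1}}$, because $L^1\hookrightarrow H^{-1}$ and
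\[
\phi^2q=(\phi^2v)'-2\omega\phi v+2k\phi^2v+\phi^2v^2 .
\]

Finally, let $P_N$ be the projection onto frequencies $|\xi|\le N$, and write
\[
q=P_N\bigl[(1-\phi^2)q\bigr]+P_N\bigl[\phi^2q\bigr]+(1-P_N)q .
\]
The second term is uniformly small in $H^{-1}$ for large $L$. The third has norm $\lesssim\norm{q}_{H^{-1}_N}\lesssim\eps(N)$ for $N\ge k$. For fixed $L$ and $N$, the first is the image of $q$ under a compact operator on $H^{-1}$, by Rellich's theorem. Hence the set is totally bounded.
\end{proof}

\section{Convergence in the sense of distributions}\label{s:conv}

The goal of this section is the following statement.

\begin{prop}\label{p:conv}
Let $q_n,\tilde q_n\in\cQ$ satisfy $\norm{q_n(0)-\tilde q_n(0)}_{H^{-1}}\to0$, and let $|t_n|\le T$. Then $q_n(t_n)-\tilde q_n(t_n)\to0$ in the sense of distributions.
\end{prop}

We now work with the full solution $u=V+q$ of KdV, where $q\in\cQ$. By \eqref{smoothing} with $\kappa=k$,
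\begin{equation}\label{uloc}
\sup_{y\in\R}\norm{u}_{L^2([-T,T]\times[y,y+1])}\lesssim1 .
\end{equation}
If $|\Re\kappa|\ge|\kappa|/6$, then $|i\xi+2\kappa|\gtrsim|\xi|+|\kappa|$. For such $\kappa$ with $|\kappa|\ge k$, \eqref{equi} therefore gives $\norm{R_\kappa u(t)}_X\lesssim|\kappa|^{-1}+\eps(|\kappa|)$. Fix $\kappa_0\ge6k$ so large that $\norm{R_\kappa u(t)}_X\le\frac1{16}$ for all $q\in\cQ$, all $|t|\le T$, and all $\kappa$ in
\[
\Omega=\{\kappa\in\C:\ |\kappa|\ge\kappa_0,\ |\Re\kappa|\ge|\kappa|/6\}.
\]
Note that $\Omega=-\Omega$. For $\kappa\in\Omega$, Lemma~\ref{l:riccati} with $A=1$ and $Y=X$ provides a solution $w(t,x;\kappa)$ of \eqref{riccati} with
\begin{equation}\label{wsmall}
\norm{w(t)}_X\le\tfrac18\qquad\text{and}\qquad\norm{w(t)}_X\lesssim|\kappa|^{-1}+\eps(|\kappa|).
\end{equation}

We first build the Weyl solutions of the Lax system
\begin{equation}\label{lax}
\psi''=(u-z)\psi,\qquad \partial_t\psi=(2u+4z)\psi'-u'\psi .
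\end{equation}

\begin{lem}[Weyl solutions]\label{l:weyl}
For $\kappa\in\Omega$ and $z=-\kappa^2$, the system \eqref{lax} has a solution
\[
\psi(t,x;\kappa)=\exp\{\kappa x-4\kappa^3t+\theta(t,x;\kappa)\}
\]
with $\theta'=w$, $\theta(0,0;\kappa)=0$, and
\begin{equation}\label{theta}
|\theta(t,x;\kappa)|\lesssim1+|x|\qquad\text{uniformly for }\kappa\in\Omega .
\end{equation}
If $\kappa$ is real, so is $\theta$.
\end{lem}

\begin{proof}
Write $j=j(w)$. As $u$ solves KdV, \eqref{miura} and Lemma~\ref{l:riccati}(b) with $h=0$ give $\partial_tw=j'$. So
\[
\theta(t,x)=\int_0^xw(t,y)\,dy+\int_0^tj(\tau,0)\,d\tau
\]
satisfies $\theta'=w$ and $\partial_t\theta=j$. The first equation in \eqref{lax} is then \eqref{riccati}. Substituting \eqref{riccati} for $u$, one checks that
\begin{equation}\label{j}
j=(2u-4\kappa^2)(\kappa+w)-u'+4\kappa^3=2uw+2\kappa w^2+(2\kappa w-u)' .
\end{equation}
The first expression for $j$ gives the second equation in \eqref{lax}.

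We turn to \eqref{theta}. Lemma~\ref{l:riccati}(b) with $\lambda=1$ gives $|w|\le3e^{-|\kappa||\cdot|/6}*|u|$. By Minkowski's inequality and \eqref{uloc},
\[
\norm{\kappa w}_{L^2([-T,T]\times[0,1])}\lesssim1 .
\]
Fix $\chi\in C_c^\infty(0,1)$ with $\int\chi=1$. The second expression in \eqref{j} now yields
\[
\int_{-T}^T\Bigl|\ddt\int\chi\theta\dx\Bigr|\dt\lesssim\int_{-T}^T\!\int_0^1|uw|+|\kappa w^2|+|\kappa w|+|u|\dx\dt\lesssim1 .
\]
Moreover $|\theta(t,x)-\theta(t,y)|\lesssim1+|x-y|$, by \eqref{Xloc} and \eqref{wsmall}. These two bounds and $\theta(0,0)=0$ imply \eqref{theta}.
\end{proof}

Next we express $\psi$ through functions that are entire in $z$. Along the line $x=0$, a solution of \eqref{lax} obeys
\begin{equation}\label{ode}
\partial_t\begin{pmatrix}\psi\\ \psi'\end{pmatrix}=\begin{pmatrix}-u'&2u+4z\\ (2u+4z)(u-z)-u''&u'\end{pmatrix}\begin{pmatrix}\psi\\ \psi'\end{pmatrix}.
\end{equation}
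Put $\sigma=\int_0^1(1-x)u(0,x)\dx$. For any $z\in\C$, define $c(t,x;z)$ and $s(t,x;z)$ as follows. Start at $(t,x)=(0,0)$ with
\[
(c,c')=(1,-\sigma),\qquad (s,s')=(0,1).
\]
Solve \eqref{ode} along $x=0$ up to time $t$, and then solve the first equation of \eqref{lax} in $x$. These are linear ODEs whose coefficients are continuous in $(t,x)$ and polynomials of degree at most two in $z$. Hence $c$ and $s$ are entire in $z$, and
\begin{equation}\label{order}
|c|+|s|\le\exp\{C(u,x)(1+|z|^2)\}.
\end{equation}
We shall need no control over the constant $C(u,x)$. The shift by $\sigma$ is included because the point value $w(0,0)$ is not controlled by $\norm{q(0)}_{H^{-1}}$, whereas $w(0,0)+\sigma$ is.

\begin{lem}\label{l:m}
For $\kappa\in\Omega$ there is a number $m(\kappa)$ such that
\begin{equation}\label{m}
\psi(t,x;\kappa)=c(t,x;-\kappa^2)+m(\kappa)\,s(t,x;-\kappa^2),\qquad |m(\kappa)-\kappa|\le\tfrac12|\kappa| .
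\end{equation}
If $\tilde m$ corresponds to $\tilde q\in\cQ$, then $|m(\kappa)-\tilde m(\kappa)|\lesssim|\kappa|\,\norm{q(0)-\tilde q(0)}_{H^{-1}}$.
\end{lem}

\begin{proof}
By uniqueness for ODEs, the identity in \eqref{m} holds with $m=\kappa+w(0,0)+\sigma$. Multiplying \eqref{riccati} at $t=0$ by $1-x$ and integrating over $[0,1]$ gives
\[
m=\kappa+\int_0^1\bigl[w+(1-x)(w^2+2\kappa w)\bigr](0,x)\dx .
\]
Both estimates now follow from \eqref{Xloc}, \eqref{wsmall} and the Lipschitz bound in Lemma~\ref{l:riccati}(a).
\end{proof}

Let
\[
\Sigma=\{-b+re^{i\alpha}:r>0,\ |\alpha|<\tfrac\pi8\},\qquad b=\kappa_0^2/\sin\tfrac\pi8 .
\]
This sector contains the disc $|z|<\kappa_0^2$ and the sector $|\arg z|\le\frac\pi8$. As $\sin\frac\pi{16}>\frac16$, every $z\notin\Sigma$ can be written as $z=-\kappa^2$ with $\kappa\in\Omega$.

We use the Phragm\'en--Lindel\"of theorem in the following form \cite[\S5.61]{Tit}. If $f$ is entire, $|f|\le M$ on $\partial\Sigma$, and $|f(z)|\le\exp\{C(1+|z|^\beta)\}$ in $\Sigma$ for some $C$ and some $\beta<4$, then $|f|\le M$ in $\Sigma$.

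\begin{lem}\label{l:liouville}
Let $D_n$ be entire functions. Suppose that there are constants $C_n$ and $C$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $|D_n(z)|\le\exp\{C_n(1+|z|^2)\}$ for all $z\in\C$;
\item $|D_n(z)|\le C\exp\{C|z|^{3/2}\}$ for all $z\notin\Sigma$;
\item $\limsup_{n\to\infty}|D_n(z)|\le C|z|^{-1/2}$ for each $z\notin\Sigma$.
\end{enumerate}
Then $D_n(z)\to0$ for every $z\in\C$.
\end{lem}

\begin{proof}
On $\partial\Sigma$ we have $\Re[(z+b)^2]=|z+b|^2/\sqrt2$. By (b), the functions $e^{-(z+b)^2}D_n(z)$ are therefore bounded on $\partial\Sigma$ uniformly in $n$. By (a) and Phragm\'en--Lindel\"of, the same bound holds in $\Sigma$. Thus $|D_n(z)|\le\exp\{C'(1+|z|^2)\}$ on $\C$, with $C'$ independent of $n$.

By Montel's theorem, every subsequence has a further subsequence that converges locally uniformly to an entire function $D$ obeying this bound. By (c), $|D(z)|\le C|z|^{-1/2}$ outside $\Sigma$. Applying Phragm\'en--Lindel\"of again, we see that $D$ is bounded on $\C$. By Liouville's theorem $D$ is constant, and the constant must be $0$.
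\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:conv}]
We suppress the index $n$ on the objects built from $u=V+q_n$, and put tildes on those built from $\tilde u=V+\tilde q_n$. A subscript $\pm$ indicates the parameter $\pm\kappa$. Fix $x\in\R$ and evaluate all functions at $(t_n,x)$; constants may depend on $x$. We apply Lemma~\ref{l:liouville} to
\[
D_n(z)=s\tilde c-c\tilde s .
\]

Condition (a) follows from \eqref{order}. For $\kappa\in\Omega$ and $z=-\kappa^2$, \eqref{m} gives $|m_\pm|\le\frac32|\kappa|$, $|m_+-m_-|\ge|\kappa|$, and
\[
s=\frac{\psi_+-\psi_-}{m_+-m_-},\qquad c=\psi_+-m_+s .
\]
By \eqref{theta}, then,
\begin{equation}\label{cs}
|c|+|s|+|\tilde c|+|\tilde s|\lesssim\exp\{|\kappa||x|+4T|\kappa|^3\}
\end{equation}
uniformly in $n$. This proves (b).

To prove (c), we use \eqref{m} to expand
\[
\psi_+\tilde\psi_--\psi_-\tilde\psi_+=(m_+-m_-)s\tilde c-(\tilde m_+-\tilde m_-)c\tilde s+(m_+\tilde m_--m_-\tilde m_+)s\tilde s .
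\]
On the left, the factors $e^{\pm(\kappa x-4\kappa^3t_n)}$ cancel. On the right, $m_\pm-\tilde m_\pm\to0$ by Lemma~\ref{l:m}, while \eqref{cs} holds. So for each fixed $\kappa\in\Omega$,
\begin{equation}\label{key}
e^{\theta_++\tilde\theta_-}-e^{\theta_-+\tilde\theta_+}=(m_+-m_-)D_n(-\kappa^2)+o(1)\qquad\text{as }n\to\infty .
\end{equation}
By \eqref{theta}, the left side is bounded uniformly in $n$ and $\kappa$. Since $|m_+-m_-|\ge|\kappa|$, condition (c) follows. We conclude that $D_n\to0$ pointwise.

Now let $\kappa\ge\kappa_0$ be real. The functions $\theta_\pm$ and $\tilde\theta_\pm$ are then real and obey \eqref{theta}, so \eqref{key} shows that
\[
\Theta_n(x):=\bigl[(\theta_+-\theta_-)-(\tilde\theta_+-\tilde\theta_-)\bigr](t_n,x)\to0\qquad\text{for every }x\in\R .
\]
By \eqref{theta} and dominated convergence, $\Theta_n'\to0$ in the sense of distributions. Adding the Riccati equations \eqref{riccati} for $\kappa$ and $-\kappa$ gives
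\[
2u=2\kappa(\theta_+-\theta_-)'+(w_++w_-)'+w_+^2+w_-^2 ,
\]
and likewise for $\tilde u$. Subtract these two identities at time $t_n$ and test against $\varphi\in C_c^\infty(\R)$. By \eqref{Xloc} and \eqref{wsmall},
\[
\limsup_{n\to\infty}\Bigl|\int\varphi(x)\,[q_n-\tilde q_n](t_n,x)\dx\Bigr|\lesssim_\varphi\kappa^{-1}+\eps(\kappa).
\]
Letting $\kappa\to\infty$ completes the proof.
\end{proof}

\section{Well-posedness}\label{s:wp}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Fix $T>0$. We claim that for every compact $Q\subset H^{-1}$, the classical solution map is uniformly continuous from $Q\cap H^3$, with the $H^{-1}$ metric, into $C([-T,T];H^{-1})$.

If not, there are $q_n,\tilde q_n\in\cQ$ and $|t_n|\le T$ such that $q_n(0)-\tilde q_n(0)\to0$ in $H^{-1}$, while $\norm{q_n(t_n)-\tilde q_n(t_n)}_{H^{-1}}$ stays bounded away from zero. By Proposition~\ref{p:compact}, a subsequence of $q_n(t_n)-\tilde q_n(t_n)$ converges in $H^{-1}$. By Proposition~\ref{p:conv} its limit is zero, a contradiction.

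Given $q_0\in H^{-1}$, choose $f_n\in H^3$ with $f_n\to q_0$ in $H^{-1}$. The claim, applied to $Q=\{q_0,f_1,f_2,\dots\}$, shows that the classical solutions with data $f_n$ converge in $C([-T,T];H^{-1})$ for every $T$. Interlacing two such sequences shows that the limit depends only on $q_0$. We call it $\Phi(\cdot,q_0)$. For $q_0\in H^3$ it is the classical solution.

Suppose that $g_n\to q_0$ in $H^{-1}$. Choose $f_n\in H^3$ with
\[
\norm{f_n-g_n}_{H^{-1}}+\sup_{|t|\le T}\norm{\Phi(t,f_n)-\Phi(t,g_n)}_{H^{-1}}\le\tfrac1n .
\]
Then $f_n\to q_0$, so $\Phi(\cdot,f_n)$ converges to $\Phi(\cdot,q_0)$ in $C([-T,T];H^{-1})$, and hence so does $\Phi(\cdot,g_n)$. Thus $\Phi$ is jointly continuous. It is unique because $H^3$ is dense in $H^{-1}$.
\end{proof}

\section{Existence and uniqueness for regular initial data}\label{s:classical}

This section is the classical energy method, as in~\cite{BS,ILS}. It uses only that $V$ lies in $C_tW^{1,\infty}$ and is bounded in $W^{4,\infty}$ on $[-T,T]$, and not that $V$ solves KdV.

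\begin{proof}[Proof of Theorem~\ref{t:classical}]
Let $q,\tilde q\in C_tH^2\cap C^1_tH^{-1}$ solve \eqref{tkdv} with backgrounds $V$ and $\tilde V$. Their difference $d=q-\tilde q$ obeys
\[
\ddt\int d^2\dx=\int\bigl[3(q+\tilde q)'+6V'\bigr]d^2+12\,d\,\bigl[(V-\tilde V)\tilde q\bigr]'\dx .
\]
By Gr\"onwall's inequality,
\begin{equation}\label{diff}
\norm{q-\tilde q}_{C_tL^2}\le C\bigl(\norm{q(0)-\tilde q(0)}_{L^2}+\norm{V-\tilde V}_{C_tW^{1,\infty}}\bigr),
\end{equation}
where $C$ depends only on $T$, $\norm{V}_{C_tW^{1,\infty}}$ and the $C_tH^2$ norms of $q$ and $\tilde q$. This proves uniqueness.

For existence, suppose first that $q_0\in H^\infty$ and that $V\in C_tC_b^\ell$ for all $\ell$. For integers $\ell\ge2$, integration by parts and the Gagliardo--Nirenberg inequality give
\begin{equation}\label{Hl}
\Bigl|\ddt\norm{q}_{H^\ell}^2\Bigr|\lesssim_\ell\bigl(\norm{q'}_{L^\infty}+\norm{V}_{W^{\ell+1,\infty}}\bigr)\norm{q}_{H^\ell}^2 .
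\end{equation}
This holds, uniformly in $N$, for the truncated problems
\[
\partial_tq=-q'''+P_N(3q^2+6Vq)',\qquad q(0)=P_Nq_0,
\]
which are ODEs in $P_NL^2$. Their solutions are therefore bounded in every $H^\ell$ on a time interval determined by $\norm{q_0}_{H^2}$ and $\norm{V}_{C_tW^{3,\infty}}$. By the Arzel\`a--Ascoli theorem a subsequence converges locally to a solution $q\in C^1_tH^\infty$ of \eqref{tkdv}. This solution continues for as long as its $H^2$ norm stays bounded.

We now bound it on $[-T,T]$, with constants depending only on $T$ and on bounds for $\norm{q_0}_{H^3}$ and $\sup_t\norm{V(t)}_{W^{4,\infty}}$. First, $\ddt\int q^2=6\int V'q^2$, so $\norm{q}_{L^2}\lesssim1$. Next, KdV conserves
\[
E_1=\int\tfrac12(q')^2+q^3\dx,\qquad E_2=\int\tfrac12(q'')^2+5q(q')^2+\tfrac52q^4\dx
\]
(see~\cite{MGK}). Only the term $6(Vq)'$ therefore contributes to their derivatives:
\begin{align*}
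\ddt E_1&=\int9V'(q')^2+6V''qq'+12V'q^3\dx,\\
\ddt E_2&=6\int q''(Vq)'''+\bigl[10q^3-5(q')^2-10qq''\bigr](Vq)'\dx .
\end{align*}
Since $\int|q|^3\lesssim\norm{q'}_{L^2}^{1/2}$, the first identity and Gr\"onwall's inequality give $\norm{q}_{H^1}\lesssim1$. It follows that $E_2=\frac12\norm{q''}_{L^2}^2+O(1)$. Using $\int Vq''q'''=-\frac12\int V'(q'')^2$, we also get $|\ddt E_2|\lesssim1+\norm{q''}_{L^2}^2$. Hence $\norm{q}_{H^2}\lesssim1$, and the solution exists on $[-T,T]$. Finally, \eqref{Hl} with $\ell=3$ gives $\norm{q}_{H^3}\lesssim1$.

In the general case, mollify $q_0$ and $V$ in $x$. The resulting solutions are uniformly bounded in $C_tH^3$. By \eqref{diff} they converge in $C_tL^2$, and so by interpolation in $C_tH^2$. The limit is bounded in $H^3$ and solves \eqref{tkdv}, which also places it in $C^1_tH^{-1}$.
\end{proof}

\section{Examples: periodic and step-like waves}\label{s:examples}

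\begin{proof}[Proof of Corollary~\ref{c:periodic}]
For $V(0)\in H^5(\R/\Z)$, the classical periodic theory~\cite{BS} provides a global solution of KdV that is bounded in $H^5(\R/\Z)$ on bounded time intervals. Since $H^5(\R/\Z)\hookrightarrow W^{4,\infty}(\R)$, this solution is regular, and Theorem~\ref{t:main} applies.
\end{proof}

Cnoidal waves are smooth periodic traveling waves, so they are regular by inspection. The step-like backgrounds of~\cite{L2} are admissible, and hence regular as well.

\end{document}
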